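\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\title{On counting periodic solutions of Kepler type problems\\ by means of sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amster and Haddad bounded from below the number of periodic motions of a strongly forced Kepler problem, in terms of winding numbers, of the homology of a curve complement and of the tunnel number of a knot or link. We give short self-contained proofs of these bounds. They use one finite-dimensional shooting map and the sublevel sets of the averaged potential. In particular, the tunnel number bound follows from one inequality near the knot and an induction on handles, with no gradient dynamics.

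{\bf MSC 2020}: 34C25, 34C29, 57K10, 70F15.
\end{abstract}

\section{Introduction}

We are concerned with the forced problem
\begin{equation}\label{equa}
u''\pm\frac{u}{|u|^{q+1}}=\lambda h(t),\qquad u(0)=u(1),\quad u'(0)=u'(1),
\end{equation}
where $u:[0,1]\to\R^n\setminus\{0\}$, $q\ge2$, and $h$ is continuous with zero mean. The upper sign is the attractive case and the lower sign the repulsive one. Fix a $1$-periodic $H$ with $H''=-h$, let $K$ be its image, and set
\[
g(y)=|y|^{1-q},\qquad G(x)=\int_0^1g(x-H(t))\,dt\quad(x\notin K).
\]
The first link between the shape of $K$ and the number of solutions is due to Amster, Haddad, Ortega and Ure\~na \cite{AHOU}.

\begin{theorem}\label{old}
If $n=2$ and $\R^2\setminus K$ has at least $r$ bounded components, then \eqref{equa} has at least $r$ solutions for all large $\lambda$.
\end{theorem}

The main result of Amster and Haddad \cite{AH} consists of three further bounds: one by winding numbers, one by homology and one by the tunnel number. We give simpler proofs of all three, quoting no result from \cite{AH} or \cite{AHOU}. The gain is largest for the last.

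In section \ref{plane} we prove the winding number bound. The proof in \cite{AH} quotes Theorem \ref{old} and uses the Leray--Schauder degree of an operator on $C^2$. We keep its idea, that the total degree of each winding class vanishes, but need only the Brouwer degree in $\R^4$ and a single energy bound. Theorem \ref{old} comes out along the way in a few lines.

In section \ref{higher} we prove the homological bound. This is a shortened form of the maximum principle argument of \cite{AH}, and it also covers a case missed there. We then show, by a direct inequality, that the high level sets of $G$ bound tubes around an embedded curve. The result of \cite{AH} for $n>3$ follows at once.

In section \ref{knots} we prove that, for a knot $K$ and a Morse function $G$, there are at least $2t(K)+1$ critical points. Besides the proof in \cite{AH} there is one by Lipton \cite{L1} for the electrostatic potential. (The bound is also the subject of \cite{HA}, which we were unable to consult.) Both proofs pass to a Morse--Smale function, take invariant manifolds as tunnels, construct neighbourhoods transverse to the flow and build a retraction. We need none of these steps. The behaviour of $G$ near $K$, studied by a blow-up argument in \cite{AH} and taken from electrostatics in \cite{L1}, is supplied by the inequality just mentioned.

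Section \ref{links} extends the bounds to links and to the restricted many-body problem. We do not revisit the genericity results or the examples of \cite{AH}.

\subsection{Preliminaries}

The substitution $u=\lambda(z-H)$ turns \eqref{equa} into
\begin{equation}\label{equa2}
z''=\epsilon\nabla g(z-H(t)),\qquad z(0)=z(1),\quad z'(0)=z'(1),
\end{equation}
with $\epsilon=\pm\lambda^{-(q+1)}/(q-1)$. Let $z$ solve the differential equation with $z(0)=x$, $z'(0)=v$. On the open set $\mathcal O$ of triples $(x,v,\epsilon)$ for which $z$ exists on $[0,1]$ without collision, define the continuous \emph{shooting map}
\[
\Psi_\epsilon(x,v)=\Big(\int_0^1\nabla g(z(t)-H(t))\,dt,\ \ z(1)-z(0)\Big).
\]
For $\epsilon\ne0$, its zeros are exactly the initial data of the solutions of \eqref{equa2}. The next lemma is the classical averaging principle (see \cite{Cr}), on which \cite{AHOU} also rests.

\begin{lemma}\label{shoot}
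Let $D\subset\R^n$ be open and bounded, with $\overline D\cap K=\emptyset$ and $\nabla G\neq0$ on $\partial D$. Put $A=D\times\{|v|<\frac12\dist(D,K)\}$. For small $|\epsilon|$,
\[
\deg(\Psi_\epsilon,A,0)=\deg(\nabla G,D,0),
\]
and $|z(t)-x|<\dist(x,K)$ for all $(x,v)\in\overline A$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
For $\epsilon=0$ we have $z=x+tv$, so $\overline A\times\{0\}\subset\mathcal O$ and the inequality holds. The homotopy
\[
\Big(\int_0^1\nabla g(x+\theta tv-H(t))\,dt,\ \ v\Big),\qquad 0\le\theta\le1,
\]
joins $(\nabla G(x),v)$ to $\Psi_0$. It vanishes only if $v=0$ and $\nabla G(x)=0$, hence not on $\partial A$. So both claims hold at $\epsilon=0$, and they persist by compactness of $\overline A$.
\end{proof}

Thus disjoint sets $D$ of nonzero degree give distinct solutions for large $\lambda$. We find such sets among the sublevel sets of $G$.

Let $L=\|H'\|_\infty$. At distance $d$ from $K$ we have $G\ge\int_0^1(d+L\sigma)^{1-q}d\sigma$, so $G\to\infty$ at $K$, because $q\ge2$. Also $G\to0$ at infinity. Setting $G(\infty)=0$, we see that
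\[
W_\alpha=\{x\in S^n\setminus K:\ G(x)\le\alpha\},\qquad\alpha>0,
\]
is compact. Since $\langle\nabla G(x),x\rangle<0$ for $|x|>\|H\|_\infty$, we can fix $a>0$ so small that each ray from the origin crosses $\{G=a\}$ exactly once, transversally. Then $W_a$ and $B=\overline{S^n\setminus W_a}$ are balls. Finally,
\begin{equation}\label{sub}
\Delta G=(q-1)(q+1-n)\int_0^1|x-H(t)|^{-q-1}dt\ge0\qquad\text{for }n\le3.
\end{equation}

\begin{lemma}\label{holes}
Let $n\in\{2,3\}$, let $\alpha>0$ be a regular value of $G$ and let $W$ be a component of $W_\alpha$. Then every component of $S^n\setminus W$ meets $K$. Consequently $S^n\setminus W$ and $\partial W$ are connected.
\end{lemma}

\begin{proof}
Let $U$ be a component of $S^n\setminus W$. Then $G=\alpha$ on $\partial U$, and $G>\alpha$ at the points of $U$ near $\partial U$. If $U$ missed $K$, the maximum principle, with \eqref{sub} and $G(\infty)=0$, would give $G\le\alpha$ in $U$. So $U$ meets $K$. As $K$ is connected, there is only one such $U$. By the Jordan--Brouwer theorem, distinct components of $\partial W$ would bound distinct components of $S^n\setminus W$.
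\end{proof}

We shall also use Hopf's theorem \cite[\S6]{M1}: \emph{if $X\subset\R^n$ is a compact domain with smooth boundary, a continuous vector field pointing outward along $\partial X$ has degree $\chi(X)$ on $\partial X$.}

\section{The repulsive case in the plane}\label{plane}

The following statement contains Theorem \ref{old} and \cite[Theorems 2.1 and 2.2]{AH}.

\begin{theorem}\label{thmplane}
Let $n=2$ and let $\Omega_1,\dots,\Omega_r$ be distinct bounded components of $\R^2\setminus K$. Let $j_k$ be the winding number of $H$ about $\Omega_k$, and let $s$ be the number of distinct values among the $j_k$. For all large $\lambda$, problem \eqref{equa} has at least $r$ solutions, and at least $r+s$ in the repulsive case.
\end{theorem}

One estimate will bound the solutions, keep them from collision and exclude them for small $\lambda$. It merges the energy computations of \cite{AH}.

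\begin{lemma}\label{bound}
Let $\epsilon=-\kappa<0$. Then $(x,v,\epsilon)\in\mathcal O$ whenever $x\ne H(0)$. Moreover, if $z$ solves \eqref{equa2} and $C=2L+\|h\|_\infty$, then $y=z-H$ satisfies
\[
|y'|\le C,\qquad|y|\le C,\qquad2\kappa\le C^2|y|^{q-1}.
\]
\end{lemma}

\begin{proof}
We have $y''+\kappa\nabla g(y)=h$. The function $e=(|y'|^2+2\kappa g(y))^{1/2}$ satisfies $ee'=\langle y',h\rangle$, so $|e'|\le\|h\|_\infty$. This excludes collision and blow-up, proving the first claim.

For a solution of \eqref{equa2}, multiply the equation by $y$ and integrate by parts:
\[
\tfrac12\|e\|_2^2\le\int_0^1\big(|y'|^2+(q-1)\kappa g(y)\big)=-\int_0^1\langle H',y'\rangle\le L\|e\|_2 .
\]
Hence $\min e\le2L$, and so $e\le C$ everywhere. This gives the first and third inequalities. Integrating the equation gives $\int_0^1y/|y|^{q+1}=0$. So for each $t$ there is $t'$ with $\langle y(t),y(t')\rangle\le0$, and then $|y(t)|\le|y(t)-y(t')|\le C$.
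\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplane}]
Choose $x_k\in\Omega_k$ and, by Sard's theorem, a regular value $\alpha>\max_kG(x_k)$. The component of $W_\alpha$ containing $x_k$ lies in $\Omega_k$, and by Lemma \ref{holes} it is a disc. The field $\nabla G$ points out of it, so has degree $1$ there. Lemma \ref{shoot} yields disjoint sets $A_1,\dots,A_r$ with $\deg(\Psi_\epsilon,A_k,0)=1$ for small $|\epsilon|$. This gives $r$ solutions. By the inequality in that lemma, for any solution starting in $A_k$ the loop $z-H$ is homotopic to $z(0)-H$ in $\R^2\setminus\{0\}$. So it winds $j_k$ times about $0$.

Now fix such a small $\epsilon_1<0$. By Lemma \ref{bound}, the set
\[
Z=\{(x,v,\epsilon)\in\mathcal O:\ \epsilon\le\epsilon_1,\ \Psi_\epsilon(x,v)=0\}
\]
is compact; in particular $|\epsilon|\le C^{q+1}/2$ on $Z$. The winding number of $z-H$ about $0$ is locally constant on $Z$. So the part $Z_j$ on which it equals $j$ has a bounded open neighbourhood $V$ with $\overline V\subset\mathcal O$ and $\overline V\cap Z=Z_j$. By homotopy invariance, the degree of $\Psi_\epsilon$ on the slice $V_\epsilon$ is the same for all $\epsilon\le\epsilon_1$. The slice is eventually empty, so this degree is $0$.

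Let $j$ be one of the $j_k$. If every zero of $\Psi_{\epsilon_1}$ with winding number $j$ lay in $\bigcup A_k$, excision would make the same degree equal to $\#\{k:j_k=j\}>0$. So each of the $s$ values of $j$ gives a solution starting outside $\bigcup A_k$.
\end{proof}

\section{Space and higher dimensions}\label{higher}

\subsection{Dimension 3}

Homology is taken with coefficients in any field, and $\beta_i$ denotes the $i$th Betti number. The next result corresponds to \cite[Theorem 5.1]{AH}.

\begin{theorem}\label{thmR3}
Let $n=3$, suppose that $\R^3\setminus K$ is not simply connected, and let $r\le\dim H_1(\R^3\setminus K)$ be a nonnegative integer. There is a bounded open set $\Omega$ with $\overline\Omega\cap K=\emptyset$ and
\[
\deg(-\nabla G,\Omega,0)\ge\max\{1,r\}.
\]
In particular, \eqref{equa} has a solution for all large $\lambda$.
\end{theorem}

\begin{proof}
As $K$ has finite length, almost every ray from a point outside $K$ misses $K$. So $S^3\setminus K$ is connected, and it has the same $\pi_1$ and $H_1$ as $\R^3\setminus K$. Choose in it a compact connected set containing $\infty$, a noncontractible loop, and $r$ homologically independent loops. For a large regular value $\alpha>a$, this set lies in one component $W$ of $W_\alpha$. Then $W$ is not simply connected and $\beta_1(W)\ge r$.

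Let $X=\overline{S^3\setminus W}$. By Lemma \ref{holes} and Alexander duality, $\beta_2(W)=0$. A compact $3$-manifold has half the Euler characteristic of its boundary, so
\[
\chi(X)=\tfrac12\chi(\partial W)=\chi(W)=1-\beta_1(W).
\]
If $\beta_1(W)=0$, the connected surface $\partial W$ is a sphere. Van Kampen's theorem then gives $\pi_1(W)*\pi_1(X)=\pi_1(S^3)=1$, which is false. So $\beta_1(W)\ge1$.

The field $-\nabla G$ points out of both $B$ and $X$, and $X\subset\operatorname{int}B$. On $\Omega=\operatorname{int}B\setminus X$, Hopf's theorem gives
\begin{equation}\label{degree}
\deg(-\nabla G,\Omega,0)=\chi(B)-\chi(X)=1-\chi(W)=\beta_1(W).
\end{equation}
The last assertion follows from Lemma \ref{shoot}.
\end{proof}

\begin{remark}
The statement in \cite{AH} has $\nabla G$ where its proof, like ours, gives $-\nabla G$. It also asserts that the hypothesis forces $H_1(\R^3\setminus K)\neq0$. This can fail. The Fox--Artin arc \cite{FA} has a complement that is not simply connected but has $H_1=0$. If its pieces shrink geometrically, it can be traversed back and forth by a smooth $H$ that is flat at the two ends. The van Kampen step covers such curves.
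\end{remark}

\subsection{Embedded curves in dimension $n\ge3$}

We call $H$ an \emph{embedding} if it is injective on $\R/\Z$ and $H'$ never vanishes. The next result is \cite[Theorem 5.2]{AH}.

\begin{theorem}\label{thmRn}
If $n\ge3$ and $H$ is an embedding, then $\nabla G$ has degree $0$ on the boundary of a tubular neighbourhood of $K$, and $\deg(-\nabla G,\Omega,0)=1$ for some bounded open $\Omega$ with $\overline\Omega\cap K=\emptyset$.
\end{theorem}

\begin{lemma}\label{tube}
If $H$ is an embedding, every large $b$ is a regular value of $G$, and $T_b=K\cup\{G\ge b\}$ is a tubular neighbourhood of $K$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal vector at $H(t_0)$ and put $\xi=H(t)-H(t_0)$, where $|t-t_0|\le\frac12$. All constants below are independent of $t_0$ and $\nu$. Since $H$ is an embedding, $|\xi|\ge c_0|t-t_0|$ with $c_0>0$. By Taylor's formula, $\langle\xi,\nu\rangle\le\frac12\|h\|_\infty|t-t_0|^2$. Hence $\langle\xi,\nu\rangle\le\mu|\xi|^2$ for some $\mu>0$; this is Federer's condition of positive reach \cite{F}.

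Put $x=H(t_0)+d\nu$ and $w=x-H(t)=d\nu-\xi$. For $0<d\le1/(4\mu)$ we get
\[
|w|^2\ge d^2+\tfrac12|\xi|^2,\qquad\text{and hence}\qquad\langle w,\nu\rangle\ge d-2\mu|w|^2 .
\]
By the first inequality, $H(t_0)$ is the unique point of $K$ nearest to $x$. So the normal discs of any small radius $\delta$ are disjoint, and they fill the closed $\delta$-neighbourhood $N$ of $K$. By the second,
\[
-\frac{\partial_\nu G(x)}{q-1}=\int\frac{\langle w,\nu\rangle}{|w|^{q+1}}\,dt\ \ge\ \int\frac{d-2\mu|w|^2}{|w|^{q+1}}\,dt .
\]
The last integrand is negative only where $|w|^2>d/(2\mu)$, and there it is at least $-2\mu|w|^{1-q}\ge-c_1d^{(1-q)/2}$. On the interval $|t-t_0|\le d/L$ we have $|w|\le2d$, so for small $d$ it is at least $\frac d2(2d)^{-q-1}$. Therefore, with $c_2>0$,
\begin{equation}\label{key}
-\frac{\partial_\nu G(x)}{q-1}\ge c_2\,d^{1-q}-c_1\,d^{(1-q)/2}>0\qquad(0<d\le\delta),
\end{equation}
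provided $\delta$ is small.

Let $b$ exceed the maximum of $G$ outside $\operatorname{int}N$. Along each normal radius of $N$, the function $G$ falls from $+\infty$ to below $b$ with negative derivative. It thus crosses $b$ once, transversally, at a height depending continuously on $(t_0,\nu)$. So $b$ is regular, and stretching the normal radii isotopes $T_b$ onto $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRn}]
The field $-\nabla G$ points out of $T_b$, and $\chi(T_b)=\chi(S^1)=0$. By Hopf's theorem $\pm\nabla G$ has degree $0$ on $\partial T_b$, and $-\nabla G$ has degree $\chi(B)-\chi(T_b)=1$ on $\Omega=\{a<G<b\}$.
\end{proof}

\section{On handles and knots}\label{knots}

An \emph{$i$-handle} is a copy of $D^i\times D^{3-i}$ attached to the boundary of a $3$-manifold along $\partial D^i\times D^{3-i}$. A \emph{handlebody} is a connected orientable manifold built from $0$- and $1$-handles. To \emph{drill} a smooth properly embedded arc is to remove a thin tube around it.

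\begin{definition}
The \emph{exterior} of a knot or link $K$ is $S^3$ minus an open tubular neighbourhood of $K$. The \emph{tunnel number} $t(K)$ is the least number of disjoint arcs whose drilling turns the exterior into a handlebody \cite{Cl}.
\end{definition}

The next result is \cite[Theorem 6.3]{AH}.

\begin{theorem}\label{thmknot}
Let $n=3$, let $H$ be an embedding and suppose that $G$ is a Morse function. Then $G$ has at least $2t(K)+1$ critical points in $\R^3\setminus K$. For either sign and all large $\lambda$, problem \eqref{equa} has at least $2t(K)+1$ solutions.
\end{theorem}

From Morse theory we take only its basic theorem (see \cite[\S\S2--3]{M2} or \cite{P}): \emph{if $a<b$ are regular values of a Morse function $f$ and $f^{-1}[a,b]$ is compact, then $\{f\le b\}$ arises from $\{f\le a\}$ by successively attaching handles, one $i$-handle for each critical point of index $i$ in $f^{-1}[a,b]$.}

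The relation between handles and tunnels is classical (compare \cite{Pa}). The following form of it accepts the handles in whatever order they come.

\begin{lemma}\label{drill}
Let $M$ be an orientable $3$-manifold built by successively attaching finitely many handles of index at most $2$, of which $k$ have index $2$. Then drilling $k$ suitable disjoint arcs turns $M$ into a disjoint union of handlebodies.
\end{lemma}

\begin{proof}
We use induction on the number of handles, starting from the empty manifold. Suppose that $M$ has such arcs, and attach a handle $P$ along $S\subset\partial M$. The set $S$ is empty, a pair of discs or an annulus, so it contains no whole component of $\partial M$. An isotopy of $\partial M$, extended over a collar, therefore moves the finitely many endpoints of the arcs off $S$. Drill the arcs with tubes thin enough to miss $S$. This turns $M\cup P$ into $Y\cup P$, where $Y$ is a disjoint union of handlebodies.

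If $P$ has index $0$ or $1$, then $Y\cup P$ is again such a union. If $P=D^2\times D^1$ has index $2$, drill also the arc $\{0\}\times D^1$. What remains of $P$ is a collar $S\times[0,1]$, glued to $Y$ along $S\times\{0\}$, so the result is homeomorphic to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmknot}]
For large $b$, Lemma \ref{tube} says that $W_b$ is the exterior of $K$. Let $m_i$ be the number of critical points of index $i$ in $\{a<G<b\}$. Then $W_b$ is obtained from the ball $W_a$ by attaching $m_i$ handles of index $i$, for $0\le i\le 3$.

By \eqref{sub}, the Hessian of $G$ is nowhere negative definite, so $m_3=0$. Drilling arcs does not disconnect $W_b$, so Lemma \ref{drill} gives $m_2\ge t(K)$. Since $\partial W_b$ is a torus, $0=\chi(W_b)=1+m_0-m_1+m_2$. Hence
\[
m_0+m_1+m_2=2m_0+2m_2+1\ge2t(K)+1 .
\]
On small disjoint balls around the critical points, $\nabla G$ has degree $\pm1$. By Lemma \ref{shoot}, each ball gives a solution.
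\end{proof}

\section{Links and the restricted many-body problem}\label{links}

Let $p_1,\dots,p_m:\R\to\R^3$ be $1$-periodic. Their regularity is left unspecified in \cite{AH}; we assume that they have Lipschitz derivatives, as $H$ does. Consider
\begin{equation}\label{nbody}
u''=\sum_{i=1}^m\nabla g(u-\lambda p_i(t))+\lambda h(t),\qquad u(0)=u(1),\quad u'(0)=u'(1).
\end{equation}
With $u=\lambda(z-H)$ and $k_i=H+p_i$, the equation becomes
\[
z''=\lambda^{-(q+1)}\sum_{i=1}^m\nabla g(z-k_i(t)).
\]
Now let $K$ be the union of the images of the $k_i$, and let $G(x)=\sum_i\int_0^1g(x-k_i(t))\,dt$. Lemma \ref{shoot}, the properties of $G$ listed after it, and the first assertion of Lemma \ref{holes} hold with the same proofs. The following bounds are those of \cite[\S7]{AH}, where the number of bodies is $m+1$.

\begin{theorem}
{\rm(a)} Suppose that $K$ has $c$ components, and let $r$ be an integer with $c\le r\le\dim H_1(\R^3\setminus K)$. Then $\deg(-\nabla G,\Omega,0)\ge r-c+1$ for some bounded open $\Omega$ with $\overline\Omega\cap K=\emptyset$. For all large $\lambda$, problem \eqref{nbody} has a solution, and at least $r-c+1$ solutions if $G$ is a Morse function.

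{\rm(b)} Suppose that the $k_i$ are embeddings with disjoint images and that $G$ is a Morse function. Then $G$ has at least $2t(K)+1\ge2m-1$ critical points, and \eqref{nbody} has at least that many solutions for all large $\lambda$.
\end{theorem}

\begin{proof}
(a) Choose $W$ and $\Omega$ as in the proof of Theorem \ref{thmR3}. Now $S^3\setminus W$ has at most $c$ components, so $\beta_2(W)\le c-1$. As in \eqref{degree}, the degree is
\[
1-\chi(W)=\beta_1(W)-\beta_2(W)\ge r-c+1 .
\]
If $G$ is a Morse function, $\Omega$ contains at least this many critical points. Apply Lemma \ref{shoot}.

(b) Near one strand, the terms of $G$ due to the other strands have bounded gradient, while the lower bound in \eqref{key} tends to $+\infty$ as $d\to0$. So Lemma \ref{tube} holds. The boundary of $W_b$ consists of $m$ tori, so $\chi(W_b)=0$ and the proof of Theorem \ref{thmknot} applies unchanged. Finally, drilling an arc lowers the number of boundary components by at most one, and a handlebody has connected boundary. Hence $t(K)\ge m-1$.
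\end{proof}

\end{document}
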